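# Weak interferers are bottlenecks: the capacity of large phase-fading interference networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jafar proved that the per-user capacity of a large random phase-fading interference network tends to ½log(1+2SNR), provided the cross-link strengths are constant in time and can be arbitrarily close to SNR. We prove the same exact limit for weak interference, including weak links with time-varying magnitudes. We also show that the limit fails for strong interference. For every law of static cross-link strengths, we determine the asymptotic per-user capacity within a universal constant.

## 1. Model and results

We use the model of [1]:
$$Y_i(t)=\sum_{j=1}^K\sqrt{a_{ij}(t)}\,e^{\mathrm i\phi_{ij}(t)}X_j(t)+Z_i(t),\qquad a_{ii}(t)=s>0 .$$
The noise is standard complex Gaussian, and inputs have average power at most 1. The phases are i.i.d. uniform and independent of the strengths. The matrices $(a_{ij}(t))$ are i.i.d. in time, with arbitrary dependence between links. The network is *static* if the strengths are constant in time.

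All nodes know the channel. Our converses allow noncausal knowledge, while our coding scheme needs only causal knowledge. Logarithms are natural, and $C_\Sigma$ is the sum capacity. Put
$$c_0=\tfrac12\log(1+2s),\qquad a_0=\min(s,s^2)/32 .$$

### Previous results

Ergodic interference alignment gives every user rate $c_0$, whatever the cross strengths (Nazer, Gastpar, Jafar and Vishwanath [2]).

A *dense network with law $\mu$* is a static network whose cross strengths are drawn i.i.d. from $\mu$. Jafar [1, Theorem 4] proved that $C_\Sigma/K\to c_0$ in probability **if $s\in\operatorname{supp}\mu$**. He also showed that his argument breaks down when magnitudes vary in time.

Johnson, Aldridge and Piechocki [3, 4] obtained an exponentially small exceptional probability and treated random node placements. Their converses also use two-user bottlenecks. For i.i.d. fading magnitudes, Jeon, Wang and Gastpar [5] approximate the per-user capacity under uniform power allocation. Approximations and outer bounds for channels without fading appear in [6, 7, 8].

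To my knowledge, no exact limit was known for fully connected networks in this model whose cross strengths are all bounded away from $s$.

### New results

**Theorem 1 (every law).** Let $\mu\ne\delta_0$ be a law on $[0,\infty)$, and let $a_*=\inf\{a:\mu((0,a])>0\}$. Let $\mathcal S$ be the closure of the set of finite sums of positive points of $\operatorname{supp}\mu$. For each $\epsilon>0$, the following hold with probability $1-e^{-\Omega(K)}$.

- **(a)** If $\mu((0,a_0])>0$ or $s\in\mathcal S$, then $c_0\le C_\Sigma/K\le c_0+\epsilon$.
- **(b)** If $a_*\le s$, then $c_0\le C_\Sigma/K\le c_0+\frac12\log\frac{1+\sqrt2}{2}+\epsilon$. This constant is less than $0.14$ bit.
- **(c)** If $a_*>s$, put $u=\min\{\log(1+s),\frac12\log(1+s+a_*)\}$. Then $u-5\log2\le C_\Sigma/K\le u+\epsilon$.

Part (a) strictly contains Jafar's theorem. Its main ingredient also applies to time-varying magnitudes. Call a link *$\beta$-regular* if its strength satisfies $\mathrm E[a+(\log a)^2]\le\beta$.

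**Theorem 2 (many weak links form a bottleneck).** There are numbers $\epsilon_M\to0$, depending only on $s$ and $\beta$, with the following property. Let $J$ be a set of $M$ transmitters with $\beta$-regular cross links to receiver $i$.

- **(a)** If these links satisfy $a_{ij}(t)\le a_0$ almost surely, then all achievable rates satisfy
$$R_i+\frac1M\sum_{j\in J}R_j\le\log(1+2s)+\epsilon_M .$$
- **(b)** Without this assumption, the bound holds with right side $(1+\eta)\log(1+2s)+\epsilon_M$, where $\eta=\max_{j\in J}\mathrm E\log_2^+(2a_{ij}/a_0)$.

Summing over $i$ shows that **$C_\Sigma/K\to c_0$ for arbitrary $\beta$-regular cross-link fading bounded by $a_0$**. For Rayleigh cross links of mean strength $\bar a$, part (b) bounds the asymptotic relative gap by $e^{-z}/(z\log2)$, where $z=a_0/(2\bar a)$.

The other two ingredients hold for every $K$.

**Theorem 3 (weak links add up).** In a static network, let $i\notin S$ and $B=\sum_{j\in S}a_{ij}>0$. Then
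$$R_i+\sum_{j\in S}\frac{a_{ij}}B R_j\le U(B):=\log(1+s+B)+\log^+\frac{1+s}{1+B}.$$

For example, suppose all cross strengths equal $s/r$ for an integer $r<K$. Taking $S=\{i+1,\dots,i+r\}$ cyclically gives exactly $C_\Sigma=Kc_0$.

**Theorem 4 (strong links align).** In a static network, suppose every nonzero cross strength is at least $a\ge16s$. Then all users can simultaneously achieve rate
$$\log\min(s,\sqrt a)-\log29 .$$

This rate exceeds $c_0$ when $s\ge2000$ and $a\ge2000s$. Thus, at high SNR, Jafar's limit holds when $a_*/s$ is below one absolute constant and fails when it is above another.

I do not determine the exact transition, or the exact limit for Rayleigh fading.

## 2. Proof of Theorem 2

We use Fisher information to count the dimensions left free by the interference at each noise level. Free dimensions bound the desired user's rate, and occupied dimensions bound an interferer's rate. With many interferers, the number of free dimensions is almost monotone in the noise level. This lets us add the two bounds without loss.

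The monotonicity is inspired by the entropic central limit theorem [9]. Choosing a number of summands at which the sum has stabilized is inspired by entropy saturation arguments such as [10].

Throughout this section, vectors lie in $\mathbb R^N$. The vector $Z$ is standard Gaussian, and $G_\Sigma$ is independent Gaussian noise of covariance $\Sigma$. Signals have finite support. All densities are therefore finite Gaussian mixtures, which justifies the differentiations and integrations by parts below.

### 2.1 A monotonicity inequality

Given $W$ and $\Sigma\succ0$, define
$$f=\mathrm E[Z\mid W+\Sigma^{1/2}Z],\qquad D(\Sigma)=\mathrm E ff^{\mathsf T},\qquad \Gamma(\Sigma)=\mathrm E\operatorname{Cov}(f\mid Z).$$
Then $0\preceq D\preceq I$, $\mathrm E fZ^{\mathsf T}=D$, and $\operatorname{Cov}(Z-f)=I-D$. If $p$ is the density of $W+G_\Sigma$, then $f=-\Sigma^{1/2}\nabla\log p$.

A *path* will mean $\Sigma_t=e^{t\Lambda}\Sigma_0$, with $\Sigma_0\succ0$ and $\Lambda\succeq0$ diagonal. Along a path, de Bruijn's identity reads
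$$2\frac d{dt}h(W+G_{\Sigma_t})=\operatorname{tr}\Lambda D\in[0,\operatorname{tr}\Lambda].\tag{1}$$

**Lemma 1.** Along a path, $(\operatorname{tr}D)'\le2\operatorname{tr}\Lambda\Gamma$. If $\Lambda=I$, then $D'\preceq-D(I-D)+2\Gamma$.

*Proof.* Let $H=\partial f/\partial Z=-\Sigma^{1/2}(\nabla^2\log p)\Sigma^{1/2}$, a symmetric matrix. For a directional derivative $w=\partial_e\log p$, the heat equation gives
$$\partial_t(pw^2)=\tfrac12\operatorname{div}\big(\Sigma'\nabla(pw^2)\big)-p\,\nabla w^{\mathsf T}\Sigma'\nabla w .$$
Integrating yields $(\operatorname{tr}D)'=\operatorname{tr}\Lambda(D-\mathrm EH^2)$, and $D'=D-\mathrm EH^2$ when $\Lambda=I$.

For a centered function $F$ of $Z$, the Hermite expansion gives
$$\mathrm E|\nabla F|^2\ge2\mathrm EF^2-|\mathrm E\nabla F|^2 .$$
Apply this to $F=e\cdot\mathrm E[f\mid Z]$. Here $\mathrm EF^2=e^{\mathsf T}(D-\Gamma)e$, $\nabla F=\mathrm E[H\mid Z]e$, and $\mathrm E\nabla F=De$. By Jensen's inequality, $\mathrm EH^2\succeq2(D-\Gamma)-D^2$. Both claims follow. ∎

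Fix a diagonal $\Sigma$. Write $D_x=D(x\Sigma)$ and $\gamma(x,y)=\int_x^y\operatorname{tr}\Gamma(z\Sigma)\,dz/z$. For every orthogonal projection $\Pi$, Lemma 1 gives
$$\operatorname{tr}\Pi D_y\le\operatorname{tr}\Pi D_x+2\gamma(x,y)\qquad(x\le y).\tag{2}$$
For $T>1$, let $\omega_T(y)=Ty/(1+(T-1)y)$. Scalar functions act on symmetric matrices through their eigenvalues. Then
$$\begin{aligned}\operatorname{tr}\omega_T(D_{Tx})&\le\operatorname{tr}D_x+2T\gamma(x,Tx),\\ \operatorname{tr}\omega_T(I-D_x)&\le\operatorname{tr}(I-D_{Tx})+2T\gamma(x,Tx).\end{aligned}\tag{3}$$
To see this, differentiate $\operatorname{tr}\omega_r(D_{rx})$ and $\operatorname{tr}\omega_r(I-D_{Tx/r})$ with respect to $\log r$, for $1\le r\le T$. On $[0,1]$ we have $r\partial_r\omega_r(y)=y(1-y)\omega_r'(y)$ and $0\le\omega_r'\le T$. By Lemma 1, each derivative is at most $2T\operatorname{tr}\Gamma$.

### 2.2 Two information bounds

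Set
$$v=1+2s,\qquad q=2s/v,\qquad\theta=\min(1/3,q/2),\qquad\ell(\tau)=-\log(1-\tau)-\tau .$$
Thus $\ell'(\tau)=\tau/(1-\tau)$ and $q+\ell(q)=\log v$. For $0<\tau\le q$, define two noise levels
$$\sigma(\tau)=\frac vq\,\tau(1-\tau),\qquad x(\tau)=vq\,\frac{1-\tau}{\tau}.$$
Both equal 1 at $\tau=q$. Write $\sigma_0,x_0,\ell_0$ for the values of $\sigma,x,\ell$ at $\theta$, and put
$$c_1=\frac{\theta}{4(1-\theta)},\qquad c_2=-\log(1-\theta)+\frac{\theta^2}{1-\theta}.$$

**Lemma 2 (the desired user).** If $V$ is centered and independent of $W$, then
$$2I(V;V+W+Z)\le\frac{\mathrm E|V|^2}{v}+\operatorname{tr}\min\{\ell_0,c_1D(\sigma_0I)\}+\int_\theta^q\operatorname{tr}D(\sigma(\tau)I)\,d\ell(\tau).$$

*Proof.* Let $F(\sigma,\Xi)$ be the relative entropy of $W+G_{\sigma I}$ with respect to $W+G_\Xi$. Call their densities $p$ and $r$.

When $\Xi=vI$, the Hessian of $-\log r$ is at most $I/v$. Since $V$ is centered and independent of $W+Z$,
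$$h(V+W+Z)\le-\mathrm E\log r(V+W+Z)\le-\mathrm E\log r(W+Z)+\frac{\mathrm E|V|^2}{2v}.$$
Hence $2I(V;V+W+Z)\le \mathrm E|V|^2/v+2F(1,vI)$.

Let $\rho=\nabla\log p$ and $\hat\rho=\nabla\log r$. As $(\sigma,\Xi)$ varies, the heat equations and integration by parts give
$$2F'=\mathrm E_p\big[(\rho-\hat\rho)\cdot(\Xi'\hat\rho-\sigma'\rho)\big].\tag{4}$$
We will use $\mathrm E_p\rho\rho^{\mathsf T}=D(\sigma I)/\sigma$ and the inequality $y\cdot z\le|y+z|^2/4$.

Fix a projection $\Pi$, and put $t_0=\sigma_0/(1-\theta)=v\theta/q$. Start at $\sigma=\sigma_0$ and $\Xi=t_0\Pi+\sigma_0\Pi^\perp$. By data processing, $F$ is at most the relative entropy between the two Gaussians. Thus $2F\le\ell_0\operatorname{tr}\Pi$ at this point.

Next, increase $\Xi$ on $\Pi^\perp$ from $\sigma_0$ to $t_0$ at unit speed. By (4), $2F'\le\mathrm E|\Pi^\perp\rho|^2/4$. The total increase in $2F$ is at most $c_1\operatorname{tr}\Pi^\perp D(\sigma_0I)$.

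Finally, follow $\sigma=\sigma(\tau)$ and $\Xi=(v\tau/q)I$ from $\tau=\theta$ to $\tau=q$. By (4),
$$2F'=\frac vq\,\mathrm E\big[(\rho-\hat\rho)\cdot(\hat\rho-(1-2\tau)\rho)\big]\le\frac vq\tau^2\mathrm E|\rho|^2=\ell'(\tau)\operatorname{tr}D(\sigma(\tau)I).$$
Add the three contributions, and take $\Pi$ to be the best spectral projection of $D(\sigma_0I)$. ∎

**Lemma 3 (an interferer).** Suppose $W=\Sigma^{1/2}V+W'$, where $V$ is centered and independent of $W'$. Put $\gamma=\gamma(1,x_0)$. Then
$$\begin{aligned}2I(V;V+Z)\le{}&\frac{\mathrm E|V|^2}{v}+\operatorname{tr}\min\{\ell_0,c_2(I-D_{x_0})\}\\&+\int_\theta^q\operatorname{tr}(I-D_{x(\tau)})\,d\ell(\tau)+2\gamma+\sqrt{\gamma\,\mathrm E|V|^2}.\end{aligned}$$

*Proof.* Let $\operatorname{mmse}(x)$ be the least mean square error in estimating $V$ from $V+\sqrt xZ$. The I-MMSE identity [11] gives
$$2I(V;V+Z)=\int_1^\infty\operatorname{mmse}(x)\frac{dx}{x^2}=\int_0^q\frac{\operatorname{mmse}(x(\tau))}{vq(1-\tau)^2}\,d\tau .$$
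Fix a projection $\Pi$, and put $\theta'=\theta/(1-\theta)\le q$. Let $\alpha=\tau\Pi+b(\tau)\Pi^\perp$, where $b(\tau)$ equals $0$ on $(0,\theta)$, equals $1$ on $[\theta,\theta']$, and equals $\tau$ on $(\theta',q]$.

For $\tau<\theta$, use the estimator $\alpha(V+\sqrt xZ)$. Its error is $\mathrm E|(I-\alpha)V|^2+x\operatorname{tr}\alpha^2$.

For $\tau\ge\theta$, use $\alpha(V+\sqrt x(Z-f))$, where $f$ corresponds to noise covariance $x\Sigma$. This is a valid randomized estimator, because $f$ is a function of $V+\sqrt xZ$ and the independent vector $W'$. Its error is
$$\mathrm E|(I-\alpha)V|^2+x\operatorname{tr}\alpha^2(I-D_x)+2\sqrt x\,\mathrm E[(I-\alpha)V\cdot\alpha f].$$
We integrate the three kinds of terms separately.

The signal terms contribute exactly $\mathrm E|V|^2/v$, because
$$\int_0^q\frac{(1-b(\tau))^2}{(1-\tau)^2}\,d\tau=\theta'+(q-\theta')=q .$$

In the cross term we may replace $f$ by $f-\mathrm E[f\mid Z]$, since $V$ is centered and independent of $Z$. That term is therefore at most $\sqrt{x\,\mathrm E|V|^2\operatorname{tr}\Gamma(x\Sigma)}$. By Cauchy–Schwarz, its integral is at most $\sqrt{\gamma\,\mathrm E|V|^2}$.

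The noise terms contribute
$$\ell_0\operatorname{tr}\Pi+\int_\theta^q\operatorname{tr}(I-D_{x(\tau)})\,d\ell(\tau)+\int_\theta^{\theta'}\frac{1+\tau}{\tau}\operatorname{tr}\Pi^\perp(I-D_{x(\tau)})\,d\tau .$$
By (2), the last integral is at most $c_2[\operatorname{tr}\Pi^\perp(I-D_{x_0})+2\gamma]$. Note that $c_2<1$, and optimize $\Pi$. ∎

### 2.3 Many interferers make $\Gamma$ small

Consider a code of length $n$, and condition on the whole channel sequence. The codewords are then independent. Center them, identify $\mathbb C^n$ with $\mathbb R^N$ for $N=2n$, and rescale so that the noise has covariance $I$.

Let $V_j$ be $\sqrt s$ times codeword $j$, rotated by the phases of its link to receiver $i$. For $j\in J$, the interference it causes there is
$$A_j=\Sigma_j^{1/2}V_j ,$$
where $\Sigma_j$ is diagonal with entries $a_{ij}(t)/s$. Put $\lambda=a_0/s$ and $\hat\Sigma_j=\min(\Sigma_j,\lambda/2)$.

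Independently of the channel, make three random choices:

1. Choose $m\in\{1,\dots,M\}$ with probability $1/(mH_M)$, where $H_M=\sum_{k\le M}1/k$.
2. Choose a uniform $m$-element subset $S\subseteq J$.
3. Choose a uniform $j\in S$.

Then $j$ is uniform on $J$ and independent of $m$. We apply the preceding lemmas to $W=W_S=\sum_{k\in S}A_k$.

Write $\mathbb E$ for the average over the channel and these choices. From now on, $o(1)$ denotes a quantity tending to zero as $M\to\infty$, uniformly over codes and block lengths.

**Lemma 4.** Fix $C>1$. Consider a path on $[0,1]$ whose two endpoints each have the form $xI$, $x\Sigma_j$ or $x\hat\Sigma_j$, with deterministic $x\in[1/C,C]$. Uniformly over such paths,
$$\mathbb E\int_0^1\operatorname{tr}\Lambda\Gamma\,dt=o(1)N .$$

*Proof.* Use superscripts to indicate the set of interferers. For $k\in S$, the observation for $S$ is that for $S\setminus k$ plus an independent vector. Hence $f^S$ is the conditional expectation of $f^{S\setminus k}$ given the observation for $S$. It follows that
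$$\operatorname{Cov}(f^S-f^{S\setminus k})=D^{S\setminus k}-D^S .$$
The Efron–Stein inequality, applied conditionally on $Z$, gives $\Gamma\preceq\sum_{k\in S}(D^{S\setminus k}-D^S)$.

Put $\Phi(S)=\int_0^1\operatorname{tr}\Lambda D^S\,dt$. This lies in $[0,\operatorname{tr}\Lambda]$ and decreases as $S$ grows. It suffices to bound
$$\mathbb E\sum_{k\in S}\big[\Phi(S\setminus k)-\Phi(S)\big].$$
The path depends on $j$, so we treat $k=j$ separately.

*The terms $k\ne j$.* Condition on the channel and on $j$, and let $\varphi_m$ be the mean of $\Phi(S)$ given $m$. These terms have total mean
$$\sum_{m=2}^M\frac{m-1}{mH_M}(\varphi_{m-1}-\varphi_m)\le\frac{\operatorname{tr}\Lambda}{H_M}.$$
Regularity gives $\mathbb E\operatorname{tr}\Lambda=O(N)$, so their contribution is $o(1)N$.

*The term $k=j$.* Let $\Xi$ be the initial point of the path. By (1), this term is twice the decrease of $I(A_j;W_S+G)$ along the path. It is therefore at most
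$$2I(A_j;W_S+G_\Xi)\le2I(A_j;W_S+G_{I/m})+\log\det(I+\Xi^{-1}/m).\tag{5}$$
For this inequality, add noise $G_{I/m}$, bound the resulting change of entropies by (1), and use data processing.

By independence, $\sum_{k\in S}I(A_k;W_S+G_{I/m})\le I(W_S;W_S+G_{I/m})$. Each coordinate of $W_S$ has variance at most the sum of the link strengths times the sum of the input variances at that coordinate. The Gaussian entropy bound, the inequality $1+yz\le(1+y)(1+z)$, and Jensen's inequality now show that the first term on the right of (5) has mean, given $m$, at most
$$\frac Nm\big[\log(1+m^2\beta)+\log(1+m)\big].$$

Each diagonal entry contributes at most $\log(1+C'(1+1/a)/m)$ to the last term of (5). Here $a$ is the link strength and $C'$ depends only on $s$ and $C$. On $\{a\ge m^{-1/2}\}$, this is $O(m^{-1/2})$. The complementary event has probability at most $4\beta/\log^2m$, so it contributes $O(1/\log m)$ by Cauchy–Schwarz.

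Thus the mean of (5) given $m$, divided by $N$, is bounded and tends to zero as $m\to\infty$. Finally, $m\to\infty$ in probability as $M\to\infty$. ∎

### 2.4 Adding the bounds

Define
$$d(\sigma)=\mathbb E\operatorname{tr}D(\sigma I)/N,\qquad\tilde d(x)=\mathbb E\operatorname{tr}D(x\Sigma_j)/N .$$
Write $\lesssim$ for an inequality up to $o(1)$. All noise levels below lie in a compact subset of $(0,\infty)$ determined by $s$.

By Lemmas 1 and 4, both $d$ and $\tilde d$ are nonincreasing up to $o(1)$. In case (a) we have $\Sigma_j\preceq\lambda I$, so the same lemmas give
$$d(\sigma)\lesssim\tilde d(x)\qquad\text{whenever }\lambda x\le\sigma .\tag{6}$$

Put
$$T=\frac{\sigma_0}{\lambda x_0}=\frac{\theta^2}{q^2\lambda},\qquad\kappa_r=\ell_0+\frac{c_r}{T-1}\quad(r=1,2).$$
We claim that $T>1$ and
$$\kappa_1+\kappa_2\le\ell(2\theta).\tag{7}$$
If $s\ge1$, then $\theta=1/3$, $T\ge32/9$ and $c_1+c_2<0.7$. Hence
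$$\frac{c_1+c_2}{T-1}<0.274<\log\tfrac43=\ell(2\theta)-2\ell_0 .$$
If $s<1$, then $T=8/s\ge8/(3\theta)$, so $T-1\ge7/(3\theta)$. Convexity in $\theta$ gives $c_1+c_2\le2.1\theta$. The same ratio is then at most $0.9\theta^2$, whereas the power series of $\ell$ gives $\ell(2\theta)-2\ell_0\ge\theta^2$. This proves (7).

For $0\le y\le1$, we also have
$$\min\{\ell_0,c_ry\}\le\ell_0y+\kappa_r(\omega_T(y)-y).\tag{8}$$
Indeed, let $w=\min\{\ell_0(1-y),(c_r-\ell_0)y\}$. Then
$$w\,[Ty+(1-y)]\le(T\ell_0+c_r-\ell_0)\,y(1-y),$$
which rearranges to (8).

By Fano's inequality and data processing, up to terms vanishing with the block length,
$$nR_i\le\mathbb E\,I(V_i;V_i+W_S+Z),\qquad n\bar R\le\mathbb E\,I(V_j;V_j+Z),$$
where $\bar R=M^{-1}\sum_{j\in J}R_j$. The average energy of each $V_j$ is at most $sN$. Apply Lemmas 2 and 3, followed by (8), (3) and Lemma 4. This gives
$$\begin{aligned}R_i&\lesssim\frac sv+\ell_0d(\sigma_0)+\kappa_1[d(\sigma_0/T)-d(\sigma_0)]+\int_\theta^qd(\sigma(\tau))\,d\ell(\tau),\\ \bar R&\lesssim\frac sv+\ell_0[1-\tilde d(x_0)]+\kappa_2[\tilde d(x_0)-\tilde d(Tx_0)]+\int_\theta^q[1-\tilde d(x(\tau))]\,d\ell(\tau).\end{aligned}\tag{9}$$

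Let $g=\tilde d(x_0)-d(\sigma_0)$. We have three comparisons.

- Since $\sigma_0=T\lambda x_0$, (6) shows that $g\gtrsim0$ and that both brackets multiplying $\kappa_1,\kappa_2$ are $\lesssim g$.
- For $\tau\in[\theta,q]$, we have $\sigma(\tau)/x(\tau)=\tau^2/q^2\ge\lambda$. Hence $\tilde d(x(\tau))-d(\sigma(\tau))\gtrsim0$.
- For $\tau\in[\theta,2\theta]$, we have $x(\tau)\le x_0$. Also $\sigma(\tau)\ge\sigma_0$, because $2\theta\le1-\theta$. On this interval the same difference is $\gtrsim g$.

Add the inequalities in (9), and use $2\theta\le q$ and (7):
$$R_i+\bar R\lesssim q+\ell(q)-[\ell(2\theta)-\kappa_1-\kappa_2]\,g\lesssim\log v .$$
This proves (a).

For (b), let $\lambda x\le\sigma$, and write $h(\Sigma)=h(W_S+G_\Sigma)$. By (1),
$$h(2x\Sigma_j)-h(x\Sigma_j)\ge h(2x\hat\Sigma_j)-h(x\hat\Sigma_j)-\tfrac12\log\det(\Sigma_j\hat\Sigma_j^{-1}).$$
Use (1) to write each entropy difference as an integral over $y\in[x,2x]$. In this range, $y\Sigma_j\succeq x\Sigma_j$ and $y\hat\Sigma_j\preceq\sigma I$. Lemmas 1 and 4 therefore give $d(\sigma)\lesssim\tilde d(x)+\eta$.

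So (6) holds with $\tilde d+\eta$ in place of $\tilde d$. Rewriting (9) in terms of this function adds $\eta\,\ell(q)\le\eta\log v$. The rest of the argument is unchanged. ∎

## 3. Proof of Theorem 3

We use the entropy power inequality in Lieb's form [12]. For independent vectors $\xi_j$ and weights $w_j\ge0$ summing to 1, it states that
$$h\Big(\sum_j\sqrt{w_j}\,\xi_j\Big)\ge\sum_jw_jh(\xi_j).$$
Entropy power inequalities have been applied to many-to-one channels before; see [13].

Condition on the channel and normalize as in Section 2.3. Put $w_j=a_{ij}/B$. Then $W_S+Z$ has the law of $\sum_j\sqrt{w_j}(\sqrt B\,O_jX_j+Z_j)$, where the $O_j$ are rotations and the $Z_j$ are independent standard Gaussians. Therefore
$$h(W_S+Z)-h(Z)\ge\sum_jw_jI(X_j;\sqrt BX_j+Z).$$

Now average over the channel. The Gaussian entropy bound gives
$$h(V_i+W_S+Z)-h(Z)\le n\log(1+s+B).$$
A linear estimator has error at most $1/(1+t)$ per coordinate at signal-to-noise ratio $t$. Hence the I-MMSE identity gives
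$$I(X_j;\sqrt sX_j+Z)\le I(X_j;\sqrt BX_j+Z)+n\log^+\frac{1+s}{1+B}.$$
Combine these three inequalities with Fano's bounds
$$nR_i\le h(V_i+W_S+Z)-h(W_S+Z)+o(n),\qquad nR_j\le I(X_j;\sqrt sX_j+Z)+o(n).\qquad∎$$

## 4. Proof of Theorem 4

We adapt the computation alignment of Niesen, Nazer and Whiting [14], which matches channel states and rescales symbols to obtain integer coefficients. Here we arrange that the loss depends neither on $K$ nor on the spread of the strengths.

**Parameters.** Let $\rho=\sqrt{a/s}\ge4$, and set
$$b=\lceil s^{1/2}a^{-1/4}\rceil,\qquad Q=(\lfloor\rho\rfloor-1)b+1,\qquad a'=sQ^2/b^2 .$$
Then $b$ and $Q$ are coprime, and $\rho b/2\le Q\le\rho b$. In particular, $a'\le a$ and
$$\frac1{Q^2}+\frac{4b^2}s\le\frac4{\sqrt a}+4(a^{-1/4}+s^{-1/2})^2\le\frac{20}{\min(s,\sqrt a)}.\tag{10}$$

**Turning phases into shifts.** Round every phase to the nearest multiple of $2\pi/L$. The rounded state $k$ is uniform on $\mathcal G=(\mathbb Z/L)^{K\times K}$. Form the $r$th block from the $r$th occurrence of each state. By the law of large numbers, complete blocks use all but a vanishing fraction of the time slots.

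Within a block, transmitter $j$ has symbols $u_j(g)$ for $g\in\mathcal G$. In state $k$ it sends
$$|\mathcal G|^{-1/2}\sum_gu_j(g)e^{2\pi\mathrm i\,k\cdot g/L}.$$
After the inverse Fourier transform, receiver $i$ has
$$y_i(g)=\sum_j\sqrt{a_{ij}}\,u_j(g-e_{ij})+\zeta_i(g),$$
where the $e_{ij}$ are the unit vectors of $\mathcal G$. The term $\zeta_i$ consists of noise and rounding error. Put $\nu(g)=\mathrm E|\zeta_i(g)|^2$. For independent centered symbols of power at most 1, Parseval's identity bounds the average of $\nu(g)$ by $1+(\pi/L)^2\sum_ja_{ij}$.

**Aligning the magnitudes.** Set $r_{ij}=\sqrt{a_{ij}/a'}\ge1$ on nonzero cross links, and $r_{ij}=1$ otherwise. Represent the coordinates of $g$ in $\{0,\dots,L-1\}$. With braces denoting fractional part, define
$$w(g)=2^{\{\sum_{i,j}g_{ij}\log_2r_{ij}\}}\in[1,2).$$
Call $g$ *interior* if all its coordinates are nonzero. For interior $g$, the number $r_{ij}w(g-e_{ij})/w(g)$ is a power of 2 greater than $1/2$, and hence an integer. Also $w(g-e_{ii})=w(g)$.

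Let the $\xi_j(g)$ be independent and uniform on $\{0,\dots,Q-1\}+\mathrm i\{0,\dots,Q-1\}$. Take
$$u_j(g)=\Delta w(g)\big(\xi_j(g)-\mathrm E\xi_j(g)\big),\qquad\Delta^2=3/(2Q^2).$$
These symbols have power less than 1.

At an interior $g$, put $\delta=\sqrt{a'}\Delta w(g)/Q$. Apart from a known constant, all interference lies in the lattice $\delta Q\,\mathbb Z[\mathrm i]$. Removing constants and reducing modulo this lattice leaves
$$y'=\delta b\xi+\zeta_i(g)\pmod{\delta Q\,\mathbb Z[\mathrm i]},\qquad\xi=\xi_i(g-e_{ii}).$$

**The rate.** We use the Ozarow–Wyner argument [15]. Let $\upsilon$ be independent and uniform on the centered unit square. Since $b$ and $Q$ are coprime, $\chi=\delta(b\xi+\upsilon)$ is uniform modulo the lattice. Hence
$$I(\xi;y')\ge I(\chi;y')\ge\log(\delta^2Q^2)-h(\delta\upsilon-\zeta_i(g))\ge\log\frac{\delta^2Q^2}{\pi e(\delta^2/6+\nu(g))}.$$
Since $\delta^2Q^2\ge3s/(2b^2)$, this is at least
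$$-\log\Big[\frac{\pi e}6\Big(\frac1{Q^2}+\frac{4b^2\nu(g)}s\Big)\Big].$$

The blocks form a memoryless interference channel. Independent random codebooks therefore achieve $I(u_i;y_i)$ per block for every user. By independence of the symbols, this is at least the sum of the preceding bounds over interior $g$.

As $L\to\infty$, the interior fraction tends to 1, and the interior average of $\nu$ has upper limit at most 1. Jensen's inequality, (10) and $20\pi e/6<29$ complete the proof. ∎

## 5. Proof of Theorem 1

The lower bound $c_0$ is from [2].

For an interval $\mathcal I$ with $\mu(\mathcal I)>0$, let $J_i(\mathcal I)=\{j\ne i:a_{ij}\in\mathcal I\}$. Fix a small $\delta>0$, and put $\rho=(1-\delta)/(1+\delta)$. By Hoeffding's inequality, with probability $1-e^{-\Omega(K)}$ every row and every column of $(a_{ij})$ has $(1\pm\delta)\mu(\mathcal I)K$ cross entries in $\mathcal I$. On this event, every nonnegative rate vector satisfies
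$$\sum_i\frac1{|J_i(\mathcal I)|}\sum_{j\in J_i(\mathcal I)}R_j\ge\rho\sum_jR_j .\tag{11}$$

Suppose first that $\mu((0,a_0])>0$. Choose $\mathcal I=[b,a_0]$ of positive measure with $b>0$. Summing Theorem 2(a) over receivers gives
$$(1+\rho)\,C_\Sigma/K\le2c_0+o(1).$$
Taking $\delta$ small proves the first case of (a).

Next let $B=b_1+\dots+b_r$, where the $b_k$ are positive points of $\operatorname{supp}\mu$. For small $\delta$, any two of the intervals $\mathcal I_k=((1-\delta)b_k,(1+\delta)b_k)$ are equal or disjoint. At each receiver, choose uniformly a tuple of distinct transmitters $j_k\in J_i(\mathcal I_k)$. Each $j_k$ is uniform on $J_i(\mathcal I_k)$, and its weight in Theorem 3 is at least $\rho b_k/B$. Averaging Theorem 3 and applying (11) gives
$$(1+\rho^2)\,C_\Sigma/K\le\max_{|B'-B|\le\delta B}U(B').$$
Since $U$ is continuous, for every $B\in\mathcal S$ we obtain
$$C_\Sigma/K\le\tfrac12U(B)+\epsilon\tag{12}$$
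with probability $1-e^{-\Omega(K)}$. Taking $B=s$ completes (a).

For (b), the support contains a positive point at most $s$. Doubling it repeatedly gives some $B\in\mathcal S\cap[s/\sqrt2,\sqrt2s]$. Directly from the definition of $U$,
$$U(B)-\log(1+2s)\le\log\frac{1+\max(B/s,s/B)}2 .$$
Now (12) proves (b).

For (c), the upper bound follows from (12) with $B=a_*$ and from the single-user bound. For the lower bound, if $a_*<16s$, then $u-c_0\le\frac12\log8.5$ and rate $c_0$ suffices.

Otherwise put $z=\min(s,\sqrt{a_*})$, so that $u\le\log(1+1.031z)$. If $z\le30$, then $u<\log32$ and there is nothing to prove. If $z>30$, apply Theorem 4 with $a=a_*$. The gap is at most $\log\big(29(1/30+1.031)\big)<\log32$. ∎

## References

1. S. A. Jafar, *The ergodic capacity of phase-fading interference networks*, arXiv:0902.0838.
2. B. Nazer, M. Gastpar, S. A. Jafar, S. Vishwanath, *Ergodic interference alignment*, arXiv:0901.4379.
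3. O. Johnson, M. Aldridge, R. Piechocki, *Interference alignment-based sum capacity bounds for random dense Gaussian interference networks*, arXiv:0907.5165.
4. M. Aldridge, O. Johnson, R. Piechocki, *Asymptotic sum-capacity of random Gaussian interference networks using interference alignment*, arXiv:1002.0235.
5. S.-W. Jeon, C.-Y. Wang, M. Gastpar, *Approximate ergodic capacity of a class of fading 2-user 2-hop networks*, arXiv:1210.2182.
6. S. A. Jafar, S. Vishwanath, *Generalized degrees of freedom of the symmetric Gaussian K user interference channel*, arXiv:0804.4489.
7. O. Ordentlich, U. Erez, B. Nazer, *The approximate sum capacity of the symmetric Gaussian K-user interference channel*, arXiv:1206.0197.
8. J. Nam, *Capacity bounds for the K-user Gaussian interference channel*, arXiv:1506.03319.
9. S. Artstein, K. Ball, F. Barthe, A. Naor, *Solution of Shannon's problem on the monotonicity of entropy*, J. Amer. Math. Soc. 17 (2004).
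10. M. Hochman, *On self-similar sets with overlaps and inverse theorems for entropy*, Ann. of Math. 180 (2014).
11. D. Guo, S. Shamai, S. Verdú, *Mutual information and minimum mean-square error in Gaussian channels*, IEEE Trans. Inf. Theory 51 (2005).
12. E. H. Lieb, *Proof of an entropy conjecture of Wehrl*, Comm. Math. Phys. 62 (1978).
13. X. He, A. Yener, *The Gaussian many-to-1 interference channel with confidential messages*, arXiv:1005.0624.
14. U. Niesen, B. Nazer, P. Whiting, *Computation alignment: capacity approximation without noise accumulation*, arXiv:1108.6312.
15. L. H. Ozarow, A. D. Wyner, *On the capacity of the Gaussian channel with a finite number of input levels*, IEEE Trans. Inf. Theory 36 (1990).
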